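\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\title{Containers, Convex Set Disjointness, and Proper Learning:\\
the Quadratic Dependence on the Dimension is Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\newcommand{\CSD}{\mathrm{CSD}}
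\newcommand{\LP}{\mathrm{LP}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
Two players hold subsets of a known set of $n$ points in $\R^d$ and want to decide whether their convex hulls intersect. Halfspace containers give a deterministic protocol with $O(d^2\log d\log n)$ bits of communication, while the known lower bound is $\Omega(d\log(n/d))$. We prove that deterministic protocols need $\Omega(d^2\log n)$ bits whenever $\log n\geq Cd^2\log d$. The container protocol is therefore optimal up to a factor $\log d$. We obtain the same upper and lower bounds for two-party linear programming feasibility and for proper distributed learning of halfspaces. In particular, agreeing deterministically on a separating halfspace can cost $\Omega(d/\log d)$ times more than agreeing on an arbitrary consistent classifier. For deterministic protocols, this answers two questions of Braverman, Kol, Moran and Saxena.
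\end{abstract}

\section{Introduction}
\label{sec:intro}

The best known two-party protocols for linear classification rest on a fact from discrete geometry: every halfspace can be summarized by a slightly larger set taken from a short list. These summaries are the \emph{containers} of Braverman, Kol, Moran and Saxena~\cite{BKMS}, which Dutta, Ghosh and Moran~\cite{DGM} studied together with uniform brackets and combinatorial Macbeath regions. Containers let two players agree on a classifier for linearly separable data in $\R^d$ with communication nearly linear in $d$. To decide whether the data is separable, the same method spends a further factor of $d$. We show that no deterministic protocol can avoid this factor.

The result concerns three problems, which come from geometry, learning theory and optimization. In each of them the players, Alice and Bob, have unlimited computational power, and only the bits they exchange are counted.

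In \emph{convex set disjointness}, denoted $\CSD_U$, a set $U\subset\R^d$ of $n$ points is known to both players. Alice receives $X\subseteq U$, Bob receives $Y\subseteq U$, and they must decide whether $\mathrm{conv}(X)\cap\mathrm{conv}(Y)=\emptyset$.

In \emph{learning halfspaces over $U$}, they receive samples $S_a,S_b\subseteq U\times\{\pm1\}$ whose union is consistent with some halfspace. They must output a classifier consistent with both samples. The protocol is \emph{proper} if its output is always a halfspace.

In \emph{LP feasibility}, denoted $\LP_\calH$, a set $\calH$ of $n$ non-strict linear inequalities in $d$ real variables is known. Each player receives a subset of $\calH$, and they must decide whether the two subsets have a common solution.

Section~\ref{sec:results} states our results and compares them with earlier work. Section~\ref{sec:background} collects notation and tools. Section~\ref{sec:general} states the general theorems behind the results, and Section~\ref{sec:proofs} contains the proofs.

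\section{Related work and outline of our results}
\label{sec:results}

Our lower bound has a geometric part and a communication-theoretic part. The geometric part places $\Theta(d)$ successive problems, each of dimension $\Theta(d)$, in one linear program with only $d$ variables. The problems share their variables at successively finer scales. This keeps the list of possible inequalities short, provided that each problem has a separating hyperplane with small integer coefficients. The second part is an adversary argument. It shows that each of the problems costs $\Omega(d\log n)$ bits even under this proviso, and that the costs add up.

\subsection{Bounds for convex set disjointness}

Convex set disjointness was introduced by Kane, Livni, Moran and Yehudayoff~\cite{KLMY}. Vempala, Wang and Woodruff~\cite{VWW} studied its linear programming form. Write $\D(\cdot)$ for deterministic communication complexity. Braverman et al.~\cite{BKMS} proved that
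\begin{equation}
\label{eq:upper}
\D(\CSD_U)=O(d^2\log d\log n)
\end{equation}
for every $U$. They also proved that some $U$ requires $\Omega(d\log(n/d))$ bits, even with randomness, and asked for the gap to be closed. Dutta, Ghosh and Moran~\cite{DGM} state a sharper container bound and deduce the upper bound $O(d^2\log n)$.\footnote{Their derivation depends on how the constant in an Mnet bound grows with $d$. We have not verified that dependence, and we use only the upper bounds of~\cite{BKMS}.} Lower bounds for linear programming with few rounds or with many players appear in~\cite{AKZ,GLPSWY}.

Our main result determines the exponent of $d$.

\begin{theorem}[Convex set disjointness]
\label{thm:main}
There are absolute constants $c,C>0$ with the following property. For all $d\geq2$ and $n\geq 2^{Cd^2\log d}$ there is a set $U$ of $n$ points in $\R^d$ such that
\[
\D(\CSD_U)\geq c\,d^2\log n .
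\]
\end{theorem}

Thus neither better containers nor any other deterministic method can improve~\eqref{eq:upper} by more than a factor $O(\log d)$ in this range.

\begin{remark}
The theorem concerns deterministic protocols. Our hard instances are easy for randomized protocols, which can compare vectors by hashing. We also do not determine the complexity for smaller $n$, or when $U$ is a grid.
\end{remark}

\subsection{Applications}

\paragraph{Proper distributed learning of halfspaces.}
Braverman et al.~\cite{BKMS} gave a deterministic improper learning protocol with $O(d\log d\log n)$ bits, and asked whether a proper protocol can do as well. The next theorem shows that a deterministic one cannot.

\begin{theorem}[Proper learning]
\label{thm:proper}
Let $d\geq2$. Halfspaces over any set of $n$ points in $\R^d$ can be learned by a deterministic proper protocol with $O(d^2\log d\log n)$ bits. If $n\geq2^{Cd^2\log d}$, there is a set of $n$ points over which every deterministic proper protocol needs $\Omega(d^2\log n)$ bits.
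\end{theorem}

\paragraph{Distributed LP feasibility.}
Our hard instances are constructed as linear programs, so the bounds hold in that form as well.

\begin{corollary}[LP feasibility]
\label{cor:lp}
Let $d\geq2$ and $n\geq2^{Cd^2\log d}$. The maximum of $\D(\LP_\calH)$, over all sets $\calH$ of $n$ inequalities in $d$ variables, is $\Omega(d^2\log n)$ and $O(d^2\log d\log n)$.
\end{corollary}

\paragraph{Earlier ideas used in the proofs.}
The notion of thickness in our adversary argument descends from the simulation method of Raz and McKenzie~\cite{RM}; see also~\cite{GPW}. Keeping the two inputs equal for as long as possible is the approach of Loff and Mukhopadhyay~\cite{LM} to lifting with the Equality gadget. The new difficulty is that the differences we create must form a \emph{well-conditioned} matrix. Our hard problem hides a certificate at an address that is expensive to find, as pointer functions~\cite{GPW} and cheat sheets~\cite{ABK,ABB} do. The upper bound in Theorem~\ref{thm:proper} combines containers with the halving idea of Yannakakis~\cite{Yan}.

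\section{Notations, definitions, and background results}
\label{sec:background}

\subsection*{Notations}

Logarithms are binary, $[m]=\{1,\dots,m\}$, and $e_j$ is the $j$-th unit vector. We write $\|\cdot\|$ for the Euclidean norm and for the associated operator norm. The \emph{deficiency} of a nonempty subset $A$ of a finite set $Z$ is $\df(A)=\log(|Z|/|A|)$.

A protocol is a binary tree with outputs at its leaves. The input pairs that reach a given node form a rectangle $\calA\times\calB$. We continue every protocol past its leaves with dummy bits, so that each input pair reaches a node of every depth.

Throughout, $t\geq100$ is an even integer, $L$ is an integer, and
\begin{equation}
\label{eq:params}
k=10^4t,\qquad L\geq 4t\log k,\qquad Q=2^L,\qquad B=kL .
\end{equation}
Thus $[Q]^k$ has $2^B$ elements, and $Q\geq k^{4t}\geq k^{400}$. We use the last inequality freely to bound small powers of $k$ and $t$ by $Q$.

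\subsection*{Definitions and background results}

\begin{theorem}[Container Lemma~\cite{BKMS}]
\label{thm:containers}
For $d\geq 2$, every finite multiset $X$ in $\R^d$ and every $\e\in(0,1)$, there is a family of $(d/\e)^{O(d)}$ sets, called containers, with the following property. For every halfspace $h$, some container includes $X\cap h$ and at most $\e|X|$ other elements of $X$, counted with multiplicity.
\end{theorem}

The lemma is stated in~\cite{BKMS} for sets. For a multiset, replace each point by a tiny cluster whose size is its multiplicity, and keep from each container the points whose whole cluster it contains.

\begin{definition}
A \emph{sketch} is a $4t\times k$ matrix $V$ with entries in $[k^3]$. Random sketches are chosen uniformly. A sketch $V$ \emph{sees} a real $k\times t$ matrix $\Delta$ if $\|V\Delta\lambda\|_\infty\geq\|\Delta\lambda\|$ for all $\lambda\in\R^t$.
\end{definition}

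The next two lemmas use standard net and character-sum arguments.

\begin{lemma}
\label{lem:sketch}
Let $\Delta$ and $\delta$ be real $k\times t$ matrices.
\begin{enumerate}[(a)]
\item A random sketch sees $\Delta$ with probability at least $1-k^{-5t}$.
\item If $V$ sees $\Delta$ and $V\delta=0$, then for every $\lambda$ both $\|\Delta\lambda\|$ and $\|\delta\lambda\|$ are at most $k^4\|(\Delta+\delta)\lambda\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every row of a sketch has norm at most $k^{3.5}$.

(a) The unit sphere of the column space of $\Delta$ has a $k^{-3.5}$-net of size at most $(3k^{3.5})^t$. It suffices that $\|V\xi\|_\infty\geq2$ for each $\xi$ in the net. Some coordinate of $\xi$ has absolute value at least $k^{-1/2}$. Conditioning on the other entries of a random row $v$ gives $\Pr[|\ip v\xi|<2]\leq(4\sqrt k+1)/k^3\leq5k^{-2.5}$. The failure probability is therefore at most $(3k^{3.5})^t(5k^{-2.5})^{4t}\leq k^{-5t}$.

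(b) We have $\|\Delta\lambda\|\leq\|V(\Delta+\delta)\lambda\|_\infty\leq k^{3.5}\|(\Delta+\delta)\lambda\|$. The triangle inequality gives the bound on $\|\delta\lambda\|$.
\end{proof}

\begin{lemma}
\label{lem:ip}
Let $\F$ be a field of order $W$, let $Z$ be a finite set, and let $S\subseteq\F^4\times Z$ have density $\rho\geq2/W$. For every $\gamma\in\F$ there are $r,s\in\F^4$ with $r\cdot s=\gamma$ such that at least $\rho^2|Z|/4$ elements $z$ satisfy both $(r,z)\in S$ and $(s,z)\in S$.
\end{lemma}

\begin{proof}
For a nontrivial additive character $\chi$, the matrix $(\chi(r\cdot s))_{r,s}$ has orthogonal rows and norm $W^2$. Expanding the condition $r\cdot s=\gamma$ in characters shows that, for every $F\subseteq\F^4$, its number of solutions in $F\times F$ is within $|F|W^2$ of $|F|^2/W$. In particular it has at most $2W^7$ solutions altogether.

Apply the estimate to each fibre $F_z=\{r:(r,z)\in S\}$ and sum over $z$. By convexity, the number of triples $(r,s,z)$ with $r,s\in F_z$ and $r\cdot s=\gamma$ is at least $|Z|(\rho^2W^7-\rho W^6)\geq|Z|\rho^2W^7/2$. Now average over the solutions $(r,s)$.
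\end{proof}

\section{General Theorems}
\label{sec:general}

\subsection{Well-conditioned differences}

Let $\calE$ be a nonempty finite set and let $\Sigma=[Q]^k\times\calE$. For $x=(x_1,\dots,x_t)\in\Sigma^t$, let $M(x)$ be the $k\times t$ matrix whose $j$-th column is the $[Q]^k$-component of $x_j$.

Our first general theorem says that after $\Omega(tB)$ bits of communication, the two inputs can still share one almost unconstrained block while differing in a well-conditioned way on all the others.

\begin{theorem}[Conditioning Theorem]
\label{thm:cond}
Let $A_0\subseteq\Sigma^t$ have deficiency at most $B/4$. For every deterministic protocol on $A_0\times A_0$ there are a node of depth $tB/200$, with rectangle $\calA\times\calB$, an index $c\in[t]$, and a set $S\subseteq\Sigma$ of deficiency at most $B/25$, with the following property. For every $\omega\in S$ there are $x\in\calA$ and $y\in\calB$ such that $x_c=y_c=\omega$ and
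\[
\|(M(x)-M(y))\lambda\|\geq Q^{-84}\|\lambda\|\qquad\text{for all }\lambda\in\R^t\text{ with }\lambda_c=0 .
\]
\end{theorem}

It is essential that the exponent $84$ does not depend on $t$. Linear independence alone would give $Q^{-O(t)}$, and this would lose the factor $d$ that Theorem~\ref{thm:main} gains.

\subsection{The contact problem}

Let $\F$ be the field of order $W=Q^{91(k+t)}$. Fix a surjection $\nu$ from $\F$ onto the set of vectors in $\Z^{k}\times\Z^t$ whose entries have absolute value at most $Q^{90}$.

Given \emph{labels} $a_1,\dots,a_t\in[Q]^k$, call $(u,\theta)\in\Z^k\times\Z^t$ \emph{positive at $c$} if
\[
\ip u{a_c}=\theta_c\qquad\text{and}\qquad \ip u{a_j}\geq\theta_j+1\quad\text{for all }j\neq c .
\]
Call it \emph{negative at $c$} if $\ip u{a_c}=\theta_c$ and $\ip u{a_j}\leq\theta_j-1$ for all $j\neq c$.

\begin{definition}[Contact problem]
Let $\calX_0=[2^B]$ and $\calX_h=([Q]^k\times\F^4\times\calX_{h-1})^t$. We define partial Boolean functions $f_h$ on $\calX_h\times\calX_h$. The function $f_0(x,y)$ is $1$ if $x\leq y$ and $0$ otherwise.

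For $h\geq1$ let $x=(a_j,r_j,x'_j)_{j\in[t]}$ and $y=(b_j,s_j,y'_j)_{j\in[t]}$. An index $c$ is a \emph{contact} if $a_c=b_c$ and the vector $\nu(r_c\cdot s_c)$ is positive at $c$ for $(a_j)$ and negative at $c$ for $(b_j)$. This forces $a_j\neq b_j$ for $j\neq c$, so there is at most one contact. We set $f_h(x,y)=f_{h-1}(x'_c,y'_c)$ if a contact $c$ exists and the right side is defined. Otherwise $f_h(x,y)$ is undefined.
\end{definition}

Geometrically, the simplices with vertices $(a_j,-e_j)$ and $(b_j,-e_j)$ touch at a common vertex. The \emph{shares} $r_c,s_c$ stored there together name a hyperplane that certifies this.

\begin{theorem}[The contact problem is hard]
\label{thm:contact}
$\D(f_t)>t^2B/200$.
\end{theorem}

\subsection{From contacts to convex sets}

By a reduction we mean one in which each player transforms his or her own input, without communication.

\begin{theorem}[The contact problem is a small linear program]
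\label{thm:encode}
The function $f_t$ reduces to $\LP_\calH$ for a set $\calH$ of at most $2^{730B}$ inequalities in $k+6t+1$ variables.
\end{theorem}

The last step is a form of the duality between LP feasibility and convex set disjointness noted in~\cite{BKMS}.

\begin{lemma}
\label{lem:dual}
If $\calH$ is a finite set of inequalities in $m$ variables, then $\LP_\calH$ reduces to $\CSD_U$ for a set $U\subset\R^{m+1}$ with $|U|\leq2|\calH|+2$.
\end{lemma}

\section{Proofs}
\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:cond}}

We maintain a large set of inputs for Alice, and for each of them a partner input for Bob. Initially every input is its own partner. When the protocol is about to determine a column, we make that column unequal by changing the partners. A counting argument will show that this happens to fewer than half of the columns.

\paragraph{Configurations.}
For $I\subseteq[t]$, call two elements of $\Sigma^t$ \emph{$I$-equal} if all their $\calE$-components agree and their matrices agree on the columns in $I$.

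A \emph{configuration} consists of a node with rectangle $\calA\times\calB$, a nonempty set $A\subseteq\calA$, a map $\pi:A\to\calB$, an ordered list of $p$ \emph{closed} indices in $[t]$, and a vector $g^j\in\Z^t$ for each closed $j$. The other indices are \emph{open}, and $I$ denotes their set. We require:
\begin{enumerate}[(C1)]
\item Every $x\in A$ is $I$-equal to $\pi(x)$.
\item $\|g^j\|_\infty<Q$ and $g^j_j\neq0$, and $g^j_i=0$ whenever $i$ is open or is listed after $j$.
\item $|\ip{g^j}\lambda|\leq k^{4p}\,\|(M(x)-M(\pi(x)))\lambda\|$ for all closed $j$, all $x\in A$ and all $\lambda\in\R^t$.
\end{enumerate}
For closed $j$, define $h^j\in\R^t$ recursively by
\begin{equation}
\label{eq:inverse}
\sum_{i\text{ closed}}g^j_i\,h^i=e_j .
\end{equation}
Restricted to the closed coordinates, the vectors $g^j$ are the rows of a triangular $p\times p$ matrix $G$, and the vectors $h^j$ are the rows of $H=G^{-1}$. Appending indices to the list does not change the earlier $h^j$. Our aim is to keep $H$ small.

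\paragraph{Moves and thickness.}
Let $j$ be open, let $R\geq0$, and let $V$ be a sketch. A pair $x,x'$ is a \emph{$(j,R,V)$-move} if $x$ and $x'$ are $(I\setminus\{j\})$-equal, $VM(x)=VM(x')$, and $M(x)-M(x')$ has a row $g$, called a \emph{witness}, with
\begin{equation}
\label{eq:witness}
g_j\neq0\qquad\text{and}\qquad\Big\|\sum_{i\text{ closed}}g_i\,h^i\Big\|_\infty\leq R\,|g_j| .
\end{equation}

A set $T\subseteq\Sigma^t$ is \emph{$(j,R)$-rigid} if it has subsets $T_V$, one for each sketch $V$, such that
\begin{itemize}
\item no $T_V$ contains a $(j,R,V)$-move, and
\item every $x\in T$ satisfies $\Pr_V[x\in T_V]\geq1-1/t$.
\end{itemize}
The index $j$ is \emph{$R$-thin} if $A$ has a $(j,R)$-rigid subset of size at least $2^{-B/100}|A|$. A configuration is \emph{$R$-thick} if no open index is $R$-thin.

\begin{claim}
\label{clm:start}
The configuration at the root with $A=A_0$, $\pi(x)=x$ and no closed index is $0$-thick.
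\end{claim}

\begin{proof}
Suppose that $T$ is $(j,0)$-rigid and $|T|\geq2^{-B/100}|A_0|$. Some $T_V$ contains at least half of $T$, and so has deficiency at most $B/2$. It therefore contains $2^{B/2}$ elements that differ only in column $j$. The image of that column under $V$ takes at most $(k^4Q)^{4t}\leq Q^{8t}<2^{B/2}$ values, so two of these elements have the same image. They form a $(j,0,V)$-move, because the sum in~\eqref{eq:witness} is empty. This is a contradiction.
\end{proof}

Closing one index will shrink $A$, which may make other indices thin and destroy their moves. We therefore prepare the moves in advance, for every possible order of closing.

\begin{claim}
\label{clm:paths}
Consider an $R$-thick configuration and a set $P_0\subseteq A$ with $|P_0|\geq2^{-B/200}|A|$. There is $P\subseteq P_0$ with $|P|\geq|P_0|/2$ for which the following holds. To each $x\in P$ and each sequence $J=(j_1,\dots,j_m)$ of at most $t$ open indices one can assign a path $x=x^0,x^1,\dots,x^m=:x^J$ in $P_0$, so that:
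\begin{enumerate}[(a)]
\item the path assigned to a prefix of $J$ is the corresponding prefix of this path;
\item each pair $x^{q-1},x^q$ is a $(j_q,R,V)$-move for some $V$ that sees $M(x^q)-M(\pi(x^J))$.
\end{enumerate}
\end{claim}

\begin{proof}
We construct sets $P_0\supseteq P_1\supseteq\dots\supseteq P_t$ such that every element of $P_m$ has a system of paths satisfying (a) and (b) for all sequences of length at most $m$. For $m=0$ there is nothing to do.

Suppose that $P_m$ and its systems are given, with $m<t$. Call $V$ \emph{good} for $x'\in P_m$ if it sees $M(x')-M(\pi(x''))$ for the endpoint $x''$ of every path in the system of $x'$, including the trivial path. There are at most $t^t$ such paths. By Lemma~\ref{lem:sketch}(a), a random sketch is good for $x'$ with probability at least $1-t^tk^{-5t}\geq1-1/t$.

Call $x\in P_m$ \emph{stuck at $j$} if there are no $x'\in P_m$ and $V$ good for $x'$ such that $x,x'$ is a $(j,R,V)$-move. The set $T$ of elements stuck at $j$ is $(j,R)$-rigid: take $T_V$ to consist of the elements of $T$ for which $V$ is good. By thickness, $|T|<2^{-B/100}|A|$.

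Let $P_{m+1}$ consist of the elements of $P_m$ that are not stuck at any open index. For such an $x$ and each open $j$, fix a suitable $x'$. The paths of $x$ for sequences starting with $j$ go to $x'$ and then follow the system that $x'$ has as an element of $P_m$. They satisfy (a) and (b).

In total we discard at most $t^22^{-B/100}|A|\leq|P_0|/2$ elements. Take $P=P_t$.
\end{proof}

For each step $x^{q-1},x^q$ of these paths, fix a witness that depends only on $x$ and $j_1,\dots,j_q$.

\begin{claim}
\label{clm:close}
In the setting of Claim~\ref{clm:paths}, fix a node reached by $(x,\pi(x))$ for all $x\in P_0$. Let $J$ be a sequence of distinct open indices, and let $A'\subseteq P$ be a nonempty set whose elements all have the same witnesses along $J$. Append $J$ to the list of closed indices, with these witnesses as the vectors $g^j$. Together with the fixed node, the set $A'$ and the map $x\mapsto\pi(x^J)$, this gives a configuration. Moreover, $\|h^j\|_\infty\leq R+1$ for every $j$ in $J$.
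\end{claim}

\begin{proof}
Both $x$ and $x^J$ lie in $P_0$, so $(x,\pi(x^J))$ lies in the rectangle of the node. The elements $x^0,\dots,x^m,\pi(x^J)$ are all $(I\setminus J)$-equal, which gives (C1).

The witness for $j_q$ vanishes on $I\setminus\{j_q\}$. This gives (C2). It also shows that, apart from $h^{j_q}$, only indices closed before $J$ contribute to~\eqref{eq:inverse} for $j=j_q$. Hence~\eqref{eq:witness} and $|g_{j_q}|\geq1$ give $\|h^{j_q}\|_\infty\leq R+1$.

For (C3), put $\Delta_q=M(x^q)-M(\pi(x^J))$ and $\delta_q=M(x^{q-1})-M(x^q)$, so that $\Delta_{q-1}=\Delta_q+\delta_q$. By Claim~\ref{clm:paths}(b) and Lemma~\ref{lem:sketch}(b), both $\|\Delta_q\lambda\|$ and $\|\delta_q\lambda\|$ are at most $k^4\|\Delta_{q-1}\lambda\|$. By induction they are at most $k^{4q}\|\Delta_0\lambda\|$. The new vectors $g^j$ are rows of the matrices $\delta_q$, so they satisfy (C3). For an old vector, (C3) at $x^J$ gives
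\[
|\ip{g^j}\lambda|\leq k^{4p}\|\Delta_m\lambda\|\leq k^{4(p+m)}\|\Delta_0\lambda\| . \qedhere
\]
\end{proof}

\paragraph{The adversary.}
Put $K=Q^{82}$ and $R_i=i(K+1)$. Starting from Claim~\ref{clm:start}, we perform rounds $i=0,\dots,t-1$. Round $i$ begins with an $R_i$-thick configuration and has three steps.
\begin{enumerate}
\item Run the protocol for $B/200$ more bits on all pairs $(x,\pi(x))$ with $x\in A$. Go to the most popular node, and let $P_0$ be the set of those $x$ whose pair reaches it.
\item Apply Claim~\ref{clm:paths} with $R=R_i$. Set $A:=P$, and let $J$ be the empty sequence.
\item While the current configuration has an $R_{i+1}$-thin open index $j$, do the following. Replace $A$ by a $(j,R_{i+1})$-rigid subset $T^j$ of size at least $2^{-B/100}|A|$. Append $j$ to $J$. Keep only those $x\in A$ whose path for $J$ has the most popular last witness. Let the current configuration be the one that Claim~\ref{clm:close} gives for this set and this $J$.
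\end{enumerate}
In Step 3, thinness and rigidity refer to the indices closed so far, whereas the paths remain those prepared in Step 2. The witnesses for the earlier entries of $J$ are unchanged when $J$ grows, so Claim~\ref{clm:close} does apply. The round ends with an $R_{i+1}$-thick configuration.

A witness has at most $(2Q)^t$ possible values. So as long as at most $t/2$ indices are closed,
\begin{equation}
\label{eq:def}
\df(A)\leq\frac B4+t\Big(\frac B{200}+1\Big)+\frac t2\Big(\frac B{100}+t(L+1)\Big)\leq\frac{tB}{60}.
\end{equation}
All entries of $H$ have absolute value at most $R_t+1\leq2tK$. Hence
\begin{equation}
\label{eq:H}
\|H\|\leq2t^2K .
\end{equation}

\begin{claim}
\label{clm:count}
Fewer than $t/2$ indices are closed during the $t$ rounds.
\end{claim}

\begin{proof}
Suppose otherwise, and stop when $p=t/2$. The current set $A$ lies in every $T^j$. By the union bound and averaging, there is one sketch $V$ for which
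\[
A^*=A\cap\bigcap_{j\text{ closed}}T^j_V
\]
contains at least half of $A$. We give the elements of $A^*$ a short encoding.

The matrix $G$ is triangular with nonzero integers on its diagonal, and $\|G\|\leq tQ\leq Q^2$. So the singular values of $H$ are at least $Q^{-2}$ and have product at most $1$. The number $m$ of singular values greater than $Q^{80}$ therefore satisfies $Q^{80m-2p}\leq1$, that is, $m\leq p/40$. Let $\zeta_1,\dots,\zeta_m$ be corresponding orthonormal left singular vectors, extended by zeros on the open coordinates.

The \emph{code} of $x\in A^*$ consists of:
\begin{itemize}
\item its $\calE$-components and its open columns, with $|\Sigma|^t2^{-pB}$ possibilities;
\item the matrix $VM(x)$, with at most $Q^{8t^2}$ possibilities;
\item the integers $\lfloor Q\ip b{\zeta_l}\rfloor$ for each row $b$ of $M(x)$ and each $l\leq m$, with at most $Q^{3km}\leq2^{pB/10}$ possibilities.
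\end{itemize}

Suppose that distinct $x,x'\in A^*$ have the same code. Every row $g$ of $M(x)-M(x')$ has $\|g\|\leq Q\sqrt t$ and $|\ip g{\zeta_l}|\leq1/Q$ for all $l$. Split $g$ into its projection on the span of the $\zeta_l$ and the remainder. By~\eqref{eq:H},
\[
\Big\|\sum_{i\text{ closed}}g_ih^i\Big\|\leq 2t^2K\cdot\frac tQ+Q^{80}\cdot Q\sqrt t\leq K .
\]
Let $j$ be the last closed index at which the two matrices differ, and suppose that it was closed in round $q$. Choose a row $g$ with $g_j\neq0$. Since $g$ vanishes on the indices closed after $j$,
\[
\Big\|\sum_{i\text{ closed before }j}g_ih^i\Big\|_\infty\leq K+(R_q+1)|g_j|\leq R_{q+1}|g_j| .
\]
Thus $x,x'$ is a $(j,R_{q+1},V)$-move for the configuration in which $T^j$ was chosen. This is impossible, because both elements lie in $T^j_V$.

So the code is injective, and
\[
\df(A)\geq pB-8t^2L-pB/10-1>tB/3 .
\]
This contradicts~\eqref{eq:def}.
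\end{proof}

After the $t$ rounds we have an $R_t$-thick configuration at depth $tB/200$, with more than $t/2$ open indices. Apply Claim~\ref{clm:paths} once more, with $P_0=A$. By~\eqref{eq:def}, the resulting set $P$ has deficiency at most $tB/50$.

Let $S_j=\{x_j:x\in P\}$. Since $P\subseteq S_1\times\dots\times S_t$, we have $\sum_j\df(S_j)\leq tB/50$. Hence some open index $c$ has $\df(S_c)\leq B/25$. Put $S=S_c$.

Given $\omega\in S$, choose $x\in P$ with $x_c=\omega$. Apply Claim~\ref{clm:close} with $A'=\{x\}$ and with $J$ listing all open indices other than $c$. The new partner $y$ of $x$ has $y_c=\omega$. Now every index except $c$ is closed, and~\eqref{eq:H} still holds. If $\lambda_c=0$, regard $\lambda$ as a vector on the closed coordinates. Then (C3) and $k^{4t}\leq Q$ give
\[
\|\lambda\|\leq\|H\|\,\|G\lambda\|\leq2t^2K\sqrt t\,Q\,\|(M(x)-M(y))\lambda\|\leq Q^{84}\,\|(M(x)-M(y))\lambda\| .
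\]
This completes the proof of Theorem~\ref{thm:cond}.\qed

\subsection*{Proof of Theorem~\ref{thm:contact}}

We use the Conditioning Theorem to remove one level of the contact problem at a time.

\begin{lemma}
\label{lem:level}
Let $h\geq1$, let $A\subseteq\calX_h$ have deficiency at most $B/4$, and suppose that a protocol computes $f_h$ on $A\times A$. There are a node of depth $tB/200$ and a set $A'\subseteq\calX_{h-1}$ of deficiency at most $B/4$ such that the protocol below that node, after a transformation of each player's input, computes $f_{h-1}$ on $A'\times A'$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:cond} with $\calE=\F^4\times\calX_{h-1}$. We obtain a node, an index $c$, a set $S$, and inputs $x(\omega),y(\omega)$ for $\omega\in S$. By Lemma~\ref{lem:sketch}(a), a single sketch $V$ sees $M(x(\omega))-M(y(\omega))$ for at least half of the elements $\omega\in S$.

Fix such an $\omega$. Let $(a_j)$ and $(b_j)$ be the labels of $x(\omega)$ and $y(\omega)$. The matrix with columns $V(a_j-b_j)$, $j\neq c$, has least singular value at least $Q^{-84}$. So some $\xi\in\R^{4t}$ of norm at most $Q^{86}\sqrt t$ satisfies $\ip\xi{V(a_j-b_j)}=Q^2$ for all $j\neq c$. Round $\xi$ to an integer vector. This changes each of these inner products by at most $4tk^4Q\leq Q^2-2$. Put
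\[
u=V^{\mathsf T}\xi,\qquad\theta_c=\ip u{a_c},\qquad\theta_j=\ip u{a_j}-1\quad(j\neq c).
\]
Then $(u,\theta)$ is positive at $c$ for $(a_j)$ and negative at $c$ for $(b_j)$. The entries of $\xi$, $u$ and $\theta$ are bounded in absolute value by $Q^{87}$, $Q^{88}$ and $Q^{90}$ respectively.

The pair $(\xi,\theta)$ takes at most $Q^{500t}=2^{B/20}$ values. Keep only those $\omega$ with the most popular value. They share one vector $(u,\theta)$, and they form a set of deficiency at most $B/25+1+B/20\leq B/10$. Write them as $\omega=(a,r,z)$ and fix the most popular label $a$. The remaining pairs $(r,z)$ have density at least $2^{-B/10}\geq 2/W$ in $\F^4\times\calX_{h-1}$.

By Lemma~\ref{lem:ip}, there are $r,s$ with $\nu(r\cdot s)=(u,\theta)$, and a set $A'\subseteq\calX_{h-1}$ of deficiency at most $B/5+2\leq B/4$, such that both $(a,r,z)$ and $(a,s,z)$ were kept for every $z\in A'$.

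On inputs $z,z'\in A'$, let Alice use $x(a,r,z)$ and let Bob use $y(a,s,z')$. This pair reaches our node. Positivity of $(u,\theta)$ depends only on Alice's labels, and negativity only on Bob's. So $c$ is a contact of the pair, and $f_h$ takes the value $f_{h-1}(z,z')$ on it whenever the latter is defined.
\end{proof}

Suppose that a protocol computes $f_t$ with at most $t^2B/200$ bits. Apply Lemma~\ref{lem:level} $t$ times, starting with $A=\calX_t$. We reach a node at which the output is already fixed, and yet $f_0$ is computed on $A'\times A'$ for a set $A'\subseteq[2^B]$ with at least two elements. The function $f_0$ is not constant there, a contradiction.\qed

\subsection*{Proof of Theorem~\ref{thm:encode}}

View an input as a complete $t$-ary tree of depth $t$, whose nodes are words over $[t]$. Each nonempty word $\tau=c_1\cdots c_l$ carries a label and a share, and each word of length $t$ also carries a number. These are $a_\tau,r_\tau,x_\tau$ for Alice and $b_\tau,s_\tau,y_\tau$ for Bob. Put $w^A_\tau=(a_\tau,-e_{c_l})$ and $w^B_\tau=(b_\tau,-e_{c_l})$. For each such vector $w$ and each $\gamma\in\F$,
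\begin{equation}
\label{eq:small}
\ip{\nu(\gamma)}w\ \text{ is an integer of absolute value at most }Q^{92}.
\end{equation}
When words of length $l$ and shares appear as real numbers below, we identify them with elements of $[t^l]$ and $[W^4]$. The expression $r\cdot s$ always denotes the inner product over $\F$.

\paragraph{The program.}
The variables are $v\in\R^{k+t}$, five scalars $z_l,p_l,q_l,\alpha_l,\beta_l$ for each $l\in[t]$, and one scalar $z_{t+1}$. For a word $\tau$ of length $l\geq1$ define the affine function
\[
\off(\tau)=\beta_l-2\tau\alpha_l+\tau^2 ,
\]
and let $\off(\emptyset)=0$. A large multiple of $\off(\tau)$ will switch off the inequalities below $\tau$, unless $\tau$ lies on the path of contacts.

Let $N=W^8+t^{2t}+1$ and $\Gamma=4NQ^{92}+1$. Let $\Lambda>0$ be a constant, chosen at the end of the proof. For $\tau=c_1\cdots c_l$ and shares $r,s$, put
\[
\ell^A_{\tau,r,s}=N\Big\langle\nu(r\cdot s),\ \Gamma^{l-1}v-\sum_{1\leq i<l}\Gamma^{l-i}w^A_{c_1\cdots c_i}\Big\rangle+(s^2-2sp_l)-(r^2-2rq_l).
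\]
Define $\ell^B_{\tau,r,s}$ in the same way, using $w^B$.

Let $\tau=\sigma c$ have length $l$, with $c\in[t]$. For every $s$ such that $\nu(r_\tau\cdot s)$ is positive at $c$ for $(a_{\sigma j})_j$, Alice writes
\begin{equation}
\label{eq:alice}
z_l+\off(\tau)\leq\ell^A_{\tau,r_\tau,s}+\Lambda\off(\sigma).
\end{equation}
For every $r$ such that $\nu(r\cdot s_\tau)$ is negative at $c$ for $(b_{\sigma j})_j$, Bob writes
\begin{equation}
\label{eq:bob}
\ell^B_{\tau,r,s_\tau}\leq z_l+\Lambda\off(\sigma).
\end{equation}
Finally, for every word $\tau$ of length $t$, Alice and Bob write respectively
\begin{equation}
\label{eq:leaf}
x_\tau\leq z_{t+1}+\Lambda\off(\tau)\qquad\text{and}\qquad z_{t+1}\leq y_\tau+\Lambda\off(\tau).
\end{equation}

\paragraph{The number of possible inequalities.}
The labels along a word can carry as many as $tB$ bits, but an inequality depends on each of them only through one inner product. An inequality~\eqref{eq:alice} or~\eqref{eq:bob} is determined by its owner, by $\tau,r,s$, and by fewer than $t$ integers of the form~\eqref{eq:small}. Over all inputs, this gives at most $2t^{t+1}W^8Q^{93t}\leq2^{729B}$ inequalities. There are at most $2t^t2^B$ of the form~\eqref{eq:leaf}. Hence $|\calH|\leq2^{730B}$.

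\paragraph{Correctness.}
Suppose that $f_t$ is defined on the input. Let $\tau_0=\emptyset,\tau_1,\dots,\tau_t$ be the path of contacts, and let $r_l,s_l$ be the two shares at $\tau_l$. Along this path the labels of the players agree. We may therefore write $w_l$ for $w^A_{\tau_l}=w^B_{\tau_l}$, and $\ell_l$ for $\ell^A_{\tau_l,r_l,s_l}=\ell^B_{\tau_l,r_l,s_l}$.

Assume first that the program has a solution. Both players wrote an inequality containing $\ell_l$. Adding the two gives $\off(\tau_l)\leq2\Lambda\off(\tau_{l-1})$. By induction $\off(\tau_t)\leq0$. Then~\eqref{eq:leaf} gives $x_{\tau_t}\leq y_{\tau_t}$, so $f_t=1$.

Conversely, assume that $x_{\tau_t}\leq y_{\tau_t}$. Consider the point
\[
v=\sum_{i=1}^t\Gamma^{1-i}w_i,\qquad(p_l,q_l,\alpha_l,\beta_l)=(s_l,r_l,\tau_l,\tau_l^2),\qquad z_l=\ell_l,\qquad z_{t+1}=x_{\tau_t}.
\]
At this point, $\off(\tau)=(\tau-\tau_l)^2$ for every word $\tau$ of length $l\geq1$.

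We first check~\eqref{eq:alice} and~\eqref{eq:bob} when $\sigma=\tau_{l-1}$. For either player,
\begin{equation}
\label{eq:gap}
\ell_{\tau,r,s}-z_l=N\ip{\nu(r\cdot s)}{w_l}+(s-s_l)^2-(r-r_l)^2+E,
\end{equation}
where $E=N\sum_{i>l}\Gamma^{l-i}\ip{\nu(r\cdot s)-\nu(r_l\cdot s_l)}{w_i}$. Here we used $\ip{\nu(r_l\cdot s_l)}{w_l}=0$. By~\eqref{eq:small}, $|E|\leq2NQ^{92}/(\Gamma-1)=1/2$. There are three cases.
\begin{itemize}
\item If $\tau=\tau_l$ and $(r,s)=(r_l,s_l)$, the inequality holds with equality.
\item If $\tau=\tau_l$ and $(r,s)\neq(r_l,s_l)$, the inner product in~\eqref{eq:gap} is zero. Alice has $r=r_l$, so for her~\eqref{eq:gap} is at least $1/2$, while $\off(\tau)=0$. Bob has $s=s_l$, so for him it is at most $-1/2$.
\item If $\tau\neq\tau_l$, the inner product is at least $1$ for Alice, by positivity, and at most $-1$ for Bob, by negativity. By the choice of $N$, \eqref{eq:gap} is then at least $t^{2t}\geq\off(\tau)$ for Alice, and negative for Bob.
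\end{itemize}
So these inequalities hold, and so does~\eqref{eq:leaf} for $\tau=\tau_t$.

In every other inequality, $\Lambda$ multiplies a quantity that is at least $1$ at our point. The point does not depend on $\Lambda$, and there are finitely many inputs. Hence one sufficiently large $\Lambda$ makes all these inequalities hold, for all inputs with $f_t=1$.\qed

\subsection*{Proofs of the remaining results}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Write each inequality as $\phi\geq0$, where $\phi$ lies in the $(m+1)$-dimensional space of affine functions on $\R^m$. By Farkas' lemma and the finiteness of $\calH$, there is $\eta>0$ such that every infeasible subsystem stays infeasible when each $\phi$ is replaced by $\phi+\eta$. Let $\kappa>0$ be a large constant. On inputs $X,Y\subseteq\calH$, the players form the sets of affine functions
\[
\{\phi+\eta:\phi\in X\}\cup\{1\}\qquad\text{and}\qquad\{-\kappa(\phi+\eta):\phi\in Y\}\cup\{0\}.
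\]
If $X\cup Y$ has a solution, evaluation at that solution is positive on the first set and nonpositive on the second. So their convex hulls are disjoint.

Otherwise Farkas' lemma gives $\mu_\phi,\mu'_\phi\geq0$ with
\[
1+\sum_{\phi\in X}\mu_\phi(\phi+\eta)=-\sum_{\phi\in Y}\mu'_\phi(\phi+\eta).
\]
Divide by $1+\sum\mu_\phi$. The left side then lies in the first hull. The right side lies in the second hull if $\kappa\geq\sum\mu'_\phi$. One $\kappa$ serves all the finitely many pairs $X,Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:lp}]
For bounded $d$, comparing two numbers on a line already requires $\Omega(\log n)$ bits, and both problems contain this task. So assume that $d$ is large.

Let $t$ be the largest even integer with $10006t+2\leq d$. Put $k=10^4t$ and $L=\lfloor\log n/(732k)\rfloor$. If $C$ is large enough, then~\eqref{eq:params} holds and $B=\Theta(\log n)$. By Theorem~\ref{thm:encode} and Lemma~\ref{lem:dual}, $f_t$ reduces to LP feasibility and to convex set disjointness, in dimension at most $d$ and over domains of size at most $2^{732B}\leq n$. Pad the dimension and the domains as needed. Theorem~\ref{thm:contact} gives the lower bound $t^2B/200=\Omega(d^2\log n)$ for both problems.

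The upper bound in Corollary~\ref{cor:lp} follows from Lemma~\ref{lem:dual} and~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
A proper protocol decides $\CSD_U$ with two extra bits. Alice labels her points $+1$ and Bob labels his $-1$. They run the protocol, acting arbitrarily where it is undefined, and each reports whether the output is a halfspace consistent with his or her sample. Both say yes exactly when the hulls are disjoint. The lower bound therefore follows from Theorem~\ref{thm:main}.

For the upper bound, represent an example $(x,\pm1)$ by $z=\pm(x,1)\in\R^{d+1}$. Say that $w$ \emph{satisfies} $z$ if $\ip zw\geq1$, and \emph{violates} it otherwise. The players seek a vector that satisfies $S_a\cup S_b$. For a satisfiable set $Z$ of examples, let $w(Z)$ be the unique satisfying vector of least norm. By the optimality conditions and Carath\'eodory's theorem for cones, $w(Z)=w(Z_0)$ for some $Z_0\subseteq Z$ with $|Z_0|\leq d+1$.

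A \emph{candidate} is a pair $(Z_a,Z_b)$ of sets of examples, of total size at most $d+1$, whose union is satisfiable. Its \emph{vector} is $w(Z_a\cup Z_b)$. It is \emph{true} if $Z_a\subseteq S_a$, $Z_b\subseteq S_b$, and its vector satisfies $S_a\cup S_b$. There are $n^{O(d)}$ candidates, and at least one is true.

The players keep a common list that contains all true candidates, sorted by increasing norm of their vectors. Let $m$ be its length. A round goes as follows.

If some vector belongs to at least $m/6$ candidates, the players test it with two bits. They either output it or delete these candidates.

Otherwise, consider the vector $w$ of one of the first $\lceil m/2\rceil$ candidates. More than $m/3$ candidates have a different vector of at least the same norm. By uniqueness of the least-norm solution, $w$ violates an example of each of them. So $w$ violates the part $Z_a$ of at least $m/6$ candidates, or the part $Z_b$ of at least $m/6$ candidates. Call $w$ \emph{useful} for Alice in the first case, and for Bob in the second.

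Each player announces whether one of these vectors is useful for that player and satisfies that player's sample. If both say no, none of the first $\lceil m/2\rceil$ candidates is true, and they are deleted.

Suppose that Alice has such a vector $w$; the case of Bob is symmetric. Apply Theorem~\ref{thm:containers}, with $\e=1/(12(d+1))$, to the multiset union of all parts $Z_a$ in the list. Alice names a container for the halfspace $\{z:\ip zw\geq1\}$, using $O(d\log d)$ bits. The container includes every element of the multiset that belongs to $S_a$, and at most $m/12$ occurrences of examples that $w$ violates. Hence at least $m/12$ candidates have an element of $Z_a$ outside the container. Such candidates are not true, and the players delete them.

Each round either finds a consistent halfspace or deletes at least a twelfth of the list. There are therefore $O(d\log n)$ rounds, each using $O(d\log d)$ bits.
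\end{proof}

\end{document}
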